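\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[At most three traces for Mumford-Shah minimizers]
{A direct proof that planar Mumford-Shah minimizers have at most three traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C. Labourie and A. Lemenant proved that a planar Mumford-Shah minimizer has at
most three limit values at every point, as conjectured by E. De Giorgi. We give
a short proof based on one radial variation, a few explicit competitors in a
disk, and the coarea formula. It uses no blow-up limit, no classification of
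global minimizers, no John condition and no $\varepsilon$-regularity theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given an open set $\Omega\subset\R^N$ and $g\in L^\infty(\Omega)$, call a pair
$(u,K)$ admissible if $K$ is relatively closed in $\Omega$ and
$u\in H^1(\Omega\setminus K)$. A Mumford-Shah minimizer is an admissible pair
for which
\begin{equation}\label{MS}
\int_{\Omega\setminus K}|\nabla u|^2\,dx+\int_{\Omega\setminus K}|u-g|^2\,dx
+\HH^{N-1}(K)
\end{equation}
is finite and as small as possible. General references are \cite{afp,d,delF}.

The function $u$ is continuous off $K$, but it may have several limit values at
a point of $K$. In 1991, E. De Giorgi predicted how many.

\begin{conjecture}[{\cite[Conjecture 2]{dg91}}]
Let $(u,K)$ minimize \eqref{MS}. For every $x\in\Omega$, the set
\[
E(x)=\bigcap\Big\{F\subset\R \text{ closed}\;:\;
\lim_{\Omega\setminus K\ni y\to x}\dist(u(y),F)=0\Big\}
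\]
has at most $N+1$ elements.
\end{conjecture}

The purpose of this note is to give an elementary proof of the planar case,
which is due to C. Labourie and A. Lemenant.

\begin{theorem}[\cite{LL}]\label{main}
Let $N=2$ and let $(u,K)$ be a Mumford-Shah minimizer in $\Omega$. Then $E(x)$
has at most three elements for every $x\in\Omega$.
\end{theorem}

The proof in \cite{LL} rests on three substantial results: the existence of
escaping paths, or local John condition \cite{BD,d}; the convergence of
blow-ups to global minimizers \cite{d}; and the classification by G. David and
J.-C. L\'eger of the global minimizers that disconnect the plane \cite{DL}.
Escaping paths also give finitely many traces for the Griffith energy
\cite{LLL}. Another route to Theorem~\ref{main} is now offered by the solution
of the Mumford-Shah conjecture in the preprint \cite{Dea} (see also \cite{OAI}).
The argument of \cite{Dea} relies on the same compactness and classification
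theorems, and on the $\varepsilon$-regularity theory as well.

None of these results is used here. From the theory of minimizers we take only
the rectifiability of $K$, which comes with the existence theorem \cite{DGCL}.

The whole proof concerns a single quantity. For a disk $B(x,r)$, set
\begin{gather*}
e(x,r)=\int_{B(x,r)\setminus K}|\nabla u|^2\,dy+\HH^1(K\cap B(x,r)),\\
T(x,r)=\int_{\partial B(x,r)\setminus K}|\partial_\tau u|^2\,d\HH^1,
\qquad n(x,r)=\#\big(K\cap\partial B(x,r)\big),
\end{gather*}
where $\partial_\tau$ is the derivative along the circle, and
\[
G(x,r)=\frac32\,T(x,r)+n(x,r)-\frac{e(x,r)}{r}.
\]
In Section~\ref{secvar} we bound $\int_a^b G(x,r)\,dr/r$ from above,
independently of $a$ and $b$. Hence $G$ cannot stay above a positive constant
over a long range of scales. On the other hand, the competitors of
Section~\ref{secdisk} force such a lower bound in two situations: when the
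circle meets $K$ at least four times, and when one of the jumps of $u$ on the
circle can be suppressed at little cost. The second situation arises near a
small piece of $\Omega\setminus K$ which is almost enclosed by $K$, so there is
no such piece. In Section~\ref{secreach} we deduce that every value of $u$ in a
small disk is almost attained on its boundary. Four traces would then produce,
on every small circle, either four points of $K$ or a very large $T$. This is
the contradiction reached in Section~\ref{secmain}.

Several ingredients have a known origin. The bound of Section~\ref{secvar} is an
integrated form of the computation that starts the monotonicity formula of David
and L\'eger \cite{DL}; the underlying identity is also due to F. Maddalena and
S. Solimini \cite{MaSo}. The idea of comparing $e/r$ with $\frac32T+n$, by means
of competitors made of radii and arcs, also comes from \cite{DL}; see the
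accounts in \cite{delF} and \cite[Section 5]{F}. Choosing the constant in an
enclosed component so as to erase part of $K$ goes back to \cite{BD,d}, and
cutting along level sets is a standard device of the subject. What we add is the
observation that this choice of constant can be made circle by circle and
measured by $G$, so that no flat or regular piece of $K$ has to be found. The
same integral bound then replaces both the escaping paths and the classification
theorem.

On the way we recover the second theorem of \cite{LL}, whose proof is complete
at the end of Section~\ref{secdisk}.

\begin{theorem}[\cite{LL}]\label{main1}
Let $N=2$, let $(u,K)$ be a Mumford-Shah minimizer in $\Omega$, and let
$B(x_0,R)\subset\Omega$. Then $x_0$ lies in the closure of at most three
connected components of $B(x_0,R)\setminus K$.
\end{theorem}

The method is specific to the plane, since it counts points of $K$ on circles.
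It says nothing about the conjecture for $N\geq3$.

\section{An integral bound over concentric circles}\label{secvar}

From now on $N=2$, $(u,K)$ is a minimizer and $M=\|g\|_\infty$. The letter $C$
denotes positive constants that depend only on $M$. The set $K$ has zero area,
and we often omit it from area integrals.

We first collect the basic facts. Truncation shows that $|u|\leq M$, and the
equation $\Delta u=u-g$ gives $u\in C^1(\Omega\setminus K)$. If $(w,H)$ is
admissible and $w=u$ a.e.\ outside a measurable set $W$, then comparing $u$ with
the truncation of $w$ at $\pm M$ yields
\begin{equation}\label{compare}
\int_{\Omega\setminus K}|\nabla u|^2+\HH^1(K)
\leq\int_{\Omega\setminus H}|\nabla w|^2+\HH^1(H)+4M^2|W|.
\end{equation}
Taking $w=0$ in $W=B(x,r)$ and $H=(K\setminus W)\cup\partial W$, we obtain
\begin{equation}\label{upper}
e(x,r)\leq Cr\quad\text{and}\quad G(x,r)\geq-C
\qquad\text{if } r\leq1 \text{ and } \overline B(x,r)\subset\Omega.
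\end{equation}
Next, $u\in SBV_{\rm loc}(\Omega)$ and its jump set lies in $K$
\cite[Proposition 4.4]{afp}. For the same disks we therefore have
\begin{equation}\label{BV}
|Du|(B(x,r))\leq\int_{B(x,r)}|\nabla u|+2M\,\HH^1(K\cap B(x,r))\leq C.
\end{equation}
Finally, \eqref{MS} has the same minimum as its weak formulation in $SBV$
\cite{DGCL}. Thus $K$ differs from the jump set of $u$ by an $\HH^1$-null set,
and so it is countably $\HH^1$-rectifiable. This allows us to use the area and
coarea formulas on $K$ \cite[Theorems 2.91 and 2.93]{afp}.

\begin{proposition}\label{propint}
If $0<a<b\leq1$ and $\overline B(x,b)\subset\Omega$, then
\[
\int_a^bG(x,r)\,\frac{dr}{r}\leq C.
\]
In particular, $T(x,r)$ and $n(x,r)$ are finite for a.e.\ $r\in(0,b)$.
\end{proposition}

\begin{proof}
Take $x=0$. Write $\rho=|y|$, $\nu=y/|y|$ and $U=\{a<\rho<b\}$. On $K$, let
$\gamma$ be the absolute value of the scalar product of $\nu$ with a unit
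tangent vector to $K$.

\medskip

\emph{Step 1. A radial variation.} Fix $\chi\in C_c^\infty((a,b))$ with
$0\leq\chi\leq1$, and set
\[
\varphi(\rho)=\int_\rho^\infty\frac{\chi(s)}{s^2}\,ds,
\qquad \Phi_t(y)=\big(1+t\varphi(|y|)\big)\,y.
\]
For small $t>0$, the map $\Phi_t$ is a diffeomorphism equal to the identity
outside $B(0,b)$. It stretches the radial and angular directions by the factors
$\lambda=1+t(\varphi-\chi/\rho)$ and $\mu=1+t\varphi$ respectively. The
Dirichlet energy and the length of the pair $(u\circ\Phi_t^{-1},\Phi_t(K))$
thus add up to
\begin{equation}\label{deformed}
\int_\Omega\Big(\frac\mu\lambda|\partial_\nu u|^2
+\frac\lambda\mu|\partial_\tau u|^2\Big)
+\int_K\sqrt{\lambda^2\gamma^2+\mu^2(1-\gamma^2)}\;d\HH^1 .
\end{equation}

We now estimate the change in the term containing $g$. Since
$\rho\varphi\leq1$, a smooth function $w$ satisfies
$|w\circ\Phi_t-w|\leq\int_0^t|\nabla w|\circ\Phi_s\,ds$. The Jacobian of
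$\Phi_s$ tends uniformly to $1$ as $s\to0$, so for small $t$, independently of
$w$,
\[
\int_{B(0,b)}|w\circ\Phi_t^{-1}-w|\leq2t\,|Dw|(B(0,b)).
\]
This extends to $w=u$ by smooth approximation in $BV$ \cite[Theorem 3.9]{afp}.
By \eqref{BV} and $|u|,|g|\leq M$, the term $\int|u-g|^2$ changes by at most
$Ct$. Minimality then shows that the derivative of \eqref{deformed} at $t=0$ is
at least $-C$, that is,
\[
\int_U\frac\chi\rho\big(|\partial_\nu u|^2-|\partial_\tau u|^2\big)
+\int_K\Big(\varphi-\frac\chi\rho\gamma^2\Big)d\HH^1\geq-C.
\]
Let $\chi$ increase to the indicator function of $(a,b)$. From now on $\varphi$
is the limit function $(1/\max(\rho,a)-1/b)_+$, and we get
\begin{equation}\label{var}
\int_U\frac{|\partial_\tau u|^2-|\partial_\nu u|^2}{\rho}
+\int_{K\cap U}\frac{\gamma^2}{\rho}\,d\HH^1\leq\int_K\varphi\,d\HH^1+C.
\end{equation}

\medskip

\emph{Step 2. Conclusion.} On $U$ we have $1/\rho=\varphi+1/b$. Since
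$e(0,b)\leq Cb$, it follows that
\[
\int_U\frac{2|\nabla u|^2}{\rho}+\int_{K\cap U}\frac{d\HH^1}{\rho}
\leq2\int_\Omega\varphi|\nabla u|^2+\int_K\varphi\,d\HH^1+C.
\]
Add this to \eqref{var}, discard the remaining term in $|\partial_\nu u|^2$, and
use $1+\gamma^2\geq2\gamma$. After division by $2$,
\[
\frac32\int_U\frac{|\partial_\tau u|^2}{\rho}
+\int_{K\cap U}\frac{\gamma}{\rho}\,d\HH^1
\leq\int_\Omega\varphi|\nabla u|^2+\int_K\varphi\,d\HH^1+C.
\]
By the coarea formula, the left side is
$\int_a^b\big(\frac32T(0,r)+n(0,r)\big)\,dr/r$. By Fubini's theorem, the right
side is $\int_a^be(0,r)\,dr/r^2+C$.
\end{proof}

\section{Competitors in a disk and number of components}\label{secdisk}

Let $\D$ be the open unit disk, let $Z\subset\partial\D$ be finite and nonempty,
and let $f\in H^1(\partial\D\setminus Z)$. An \emph{extension} of $(f,Z)$ is a
pair $(v,L)$, where $L$ is compact, $Z\subset L\subset\overline\D$, and
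$v\in H^1(\D\setminus L)$ is continuous on $\overline\D\setminus L$ and equal to
$f$ on $\partial\D\setminus L$. We set
\[
m(f,Z)=\inf\Big\{\int_{\D\setminus L}|\nabla v|^2+\HH^1(L)\;:\;
(v,L)\text{ is an extension of }(f,Z)\Big\}.
\]

\begin{proposition}\label{propext}
Write $n=\#Z$, $T=\int_{\partial\D\setminus Z}|f'|^2$ and $\kappa=1/4000$. Then
\begin{align}
m(f,Z)&\leq\tfrac32T+n+\tfrac23 &&\text{if } n\geq1,\label{ext1}\\
m(f,Z)&\leq\tfrac32T+n-\kappa &&\text{if } n\geq4.\label{ext4}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1. The cone.} Let $\theta\leq2\pi$ be the length of the longest arc
of $\partial\D\setminus Z$, and let $L$ be the union of the $n$ radii ending on
$Z$. Let $\psi$ be a Lipschitz function on $[0,1]$ with $\psi(0)=0$ and
$\psi(1)=1$. For each arc $I$ of $\partial\D\setminus Z$, denote by $f_I$ the
mean of $f$ on $I$ and put
\[
v(\rho\omega)=f_I+\psi(\rho)\big(f(\omega)-f_I\big),
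\qquad \omega\in I,\quad 0<\rho\leq1.
\]
Then $(v,L)$ is an extension. Wirtinger's inequality
$\int_I|f-f_I|^2\leq(\theta/\pi)^2\int_I|f'|^2$ gives
\begin{equation}\label{cone}
\int_{\D\setminus L}|\nabla v|^2\leq
\Big(\frac{\theta^2}{\pi^2}\int_0^1\psi'(\rho)^2\rho\,d\rho
+\int_0^1\psi(\rho)^2\,\frac{d\rho}{\rho}\Big)T.
\end{equation}
With $\psi(\rho)=\rho$ we find
\begin{equation}\label{linear}
m(f,Z)\leq\frac12\Big(1+\frac{\theta^2}{\pi^2}\Big)T+n\leq\frac52\,T+n.
\end{equation}
If we first add to $Z$ the midpoint of a longest arc, then all arcs have length
at most $\pi$, and the same construction gives
\begin{equation}\label{extra}
m(f,Z)\leq T+n+1.
\end{equation}
Averaging \eqref{linear} and \eqref{extra} with weights $\frac13$ and $\frac23$
proves \eqref{ext1}. In the next two steps, $n\geq4$.

\medskip

\emph{Step 2. Saving Dirichlet energy.} We claim that
\begin{equation}\label{saveT}
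m(f,Z)\leq1.43\,T+n.
\end{equation}
If $\theta\leq2\pi-2$, this follows from \eqref{linear}, because
$(2-2/\pi)^2<1.86$. Otherwise, the complement of the longest arc is a closed arc
$J\supset Z$ of length less than $2$. Let $z$ be its midpoint. Define $\tilde f$
to be $f$ outside $J$ and constant on each half of $J$, the two constants being
chosen so that $\tilde f$ is continuous on $\partial\D\setminus\{z\}$. By
\eqref{extra}, $m(\tilde f,\{z\})\leq T+2$. Adding $J$ to the set $L$ turns any
extension of $(\tilde f,\{z\})$ into an extension of $(f,Z)$. Hence
$m(f,Z)\leq T+4\leq T+n$, and \eqref{saveT} holds again.

\medskip

\emph{Step 3. Saving length.} Apply Step 1 with $\psi(\rho)=(2\rho-1)_+$. The
two integrals in \eqref{cone} are $\frac32$ and $\log2-\frac12$, so the
Dirichlet energy is at most $7T$. Moreover, $v$ is constant in each sector of
$B(0,1/2)\setminus L$. One of these sectors has angle at most $\pi/2$. Call its
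sides $[0,p]$ and $[0,q]$, and let $s$ be the point of its bisector with
$|s|=1/8$. Then
\[
|p-s|^2=|q-s|^2\leq\frac14+\frac1{64}-\frac18\cos\frac\pi4
=\frac{17-4\sqrt2}{64}<\Big(\frac{3.4}{8}\Big)^2.
\]
Replace the two sides, whose total length is $1$, by
$[0,s]\cup[s,p]\cup[s,q]$, whose length is less than $7.8/8=1-1/40$. In the
triangle $0ps$, give $v$ the constant value it has on the other side of $[0,p]$,
and proceed likewise in the triangle $0qs$. We obtain an extension with the same
Dirichlet energy, so that
\begin{equation}\label{saveL}
m(f,Z)\leq7T+n-\tfrac1{40}.
\end{equation}
Averaging \eqref{saveT} and \eqref{saveL} with weights $0.99$ and $0.01$ proves
\eqref{ext4}, since $0.99\cdot1.43+0.07<\frac32$.
\end{proof}

Extensions produce competitors in the following way. Let $(w,H)$ be admissible,
with $w$ continuous off $H$, and let $\overline B(x,r)\subset\Omega$. Assume
that $f(\omega)=r^{-1/2}w(x+r\omega)$ whenever $x+r\omega\notin H$, and let
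$(v,L)$ be an extension of $(f,Z)$. To \emph{fill} $B(x,r)$ with $(v,L)$ means
to replace $H$ by $(H\setminus B(x,r))\cup(x+rL)$, and $w$ by
$r^{1/2}v((\cdot-x)/r)$ in $B(x,r)$. The new set is relatively closed. Off this
set, the new function is continuous, and it is of class $H^1$ on both sides of
the circle. The new pair is therefore admissible. Filling removes all the
Dirichlet energy and length of $(w,H)$ in $B(x,r)$, and adds at most
$r\big(\int|\nabla v|^2+\HH^1(L)\big)$. Note also that the scaling is such that
\[
\int|f'|^2=\int_{\partial B(x,r)\setminus H}|\partial_\tau w|^2\,d\HH^1.
\]

\begin{proposition}\label{propfour}
If $r\leq1$, $\overline B(x,r)\subset\Omega$ and $n(x,r)\geq4$, then
$G(x,r)\geq\kappa-Cr$.
\end{proposition}

\begin{proof}
We may assume that $T(x,r)$ and $n(x,r)$ are finite, since otherwise
$G(x,r)=+\infty$. Set $f(\omega)=r^{-1/2}u(x+r\omega)$ and
$Z=\{\omega\in\partial\D: x+r\omega\in K\}$. Starting from $(u,K)$, fill
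$B(x,r)$ with an arbitrary extension of $(f,Z)$. Inequality \eqref{compare}
gives $e(x,r)\leq r\,m(f,Z)+Cr^2$, and we conclude by \eqref{ext4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that $x_0$ lies in the closure of four components. By connectedness,
each of them meets $\partial B(x_0,r)$ for all small $r$, so $n(x_0,r)\geq4$.
Proposition~\ref{propfour} gives $G(x_0,r)\geq\kappa/2$ for all small $r$. This
contradicts Proposition~\ref{propint} as $a\to0$.
\end{proof}

\section{Values in a disk and values on its boundary}\label{secreach}

We now use \eqref{ext1} to show that a small connected piece of
$\Omega\setminus K$ cannot be almost enclosed by $K$.

\begin{proposition}\label{propisland}
There is $\eta\in(0,1/4)$, depending only on $M$, with the following property.
Let $A\subset\Omega\setminus K$ be a nonempty connected open set whose diameter
$d$ satisfies $d\leq\eta$ and $d<\dist(A,\R^2\setminus\Omega)$. Then
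\[
\HH^1(\partial A\setminus K)\geq\eta d.
\]
\end{proposition}

\begin{proof}
Set $\Gamma=\partial A\setminus K$ and assume that $\HH^1(\Gamma)<\eta d$. We
show that this is impossible for small $\eta$. The constants $C$ below do not
depend on $\eta$.

\medskip

\emph{Step 1. Choice of the circles.} Let $x$ be a point of $\overline A$ with
the largest first coordinate. For $0<r<d/2$, the connected set $A$ has points
inside and outside $B(x,r)$, so it meets $\partial B(x,r)$. However, it misses
the open right half of this circle.

Call a radius $r\in(\eta d,d/2)$ \emph{good} if $\partial B(x,r)$ does not meet
$\Gamma$ and if $T(x,r)$ and $n(x,r)$ are finite. Since $y\mapsto|y-x|$ is
$1$-Lipschitz, the other radii in $(\eta d,d/2)$ form a set of Lebesgue measure
at most $\eta d$, hence of measure at most $1$ for $dr/r$.

\medskip

\emph{Step 2. Suppressing one jump.} Fix a good radius $r$. The arcs of
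$\partial B(x,r)\setminus K$ do not meet $\partial A$, so each of them is either
contained in $A$ or disjoint from $\overline A$. Both kinds occur by Step 1.
Hence $n(x,r)\geq2$, and some $p\in K\cap\partial B(x,r)$ is a common endpoint
of an arc contained in $A$ and of an arc $I$ disjoint from $\overline A$. As
$T(x,r)$ is finite, $u$ has a limit $\ell$ at $p$ along $I$. Define
\[
H=K\cup\partial A,\qquad w=\ell\ \text{ in } A,\qquad
w=u\ \text{ in } \Omega\setminus(K\cup\overline A).
\]
The pair $(w,H)$ is admissible, with $|\nabla w|\leq|\nabla u|$ and
$H\setminus K=\Gamma$. The point of this construction is that the restriction
of $w$ to the circle extends continuously across $p$. Consequently,
$f(\omega)=r^{-1/2}w(x+r\omega)$ belongs to $H^1(\partial\D\setminus Z)$, where
\[
Z=\{\omega\in\partial\D : x+r\omega\in K\setminus\{p\}\},
\qquad \#Z=n(x,r)-1\geq1.
\]
Moreover $\int|f'|^2\leq T(x,r)$, so \eqref{ext1} gives
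\[
m(f,Z)\leq\tfrac32T(x,r)+n(x,r)-\tfrac13.
\]
Starting from $(w,H)$, fill $B(x,r)$ with an arbitrary extension of $(f,Z)$. The
resulting function equals $u$ outside $\overline B(x,d)$, and \eqref{compare}
yields
\[
e(x,r)\leq r\,m(f,Z)+\HH^1(\Gamma)+4\pi M^2d^2\leq r\,m(f,Z)+C\eta d.
\]
We have proved that
\begin{equation}\label{gain}
G(x,r)\geq\frac13-\frac{C\eta d}{r}\qquad\text{for every good radius } r.
\end{equation}

\medskip

\emph{Step 3. Conclusion.} Use \eqref{gain} for the good radii, and
$G\geq-C$ for the others, which have measure at most $1$ for $dr/r$. Since
$\eta d\int_{\eta d}^\infty dr/r^2=1$, we get
\[
\int_{\eta d}^{d/2}G(x,r)\,\frac{dr}{r}\geq\frac13\log\frac1{2\eta}-C.
\]
This contradicts Proposition~\ref{propint} once $\eta$ is small enough in terms
of $M$.
\end{proof}

We fix this $\eta$ and apply the proposition to sets on which $u$ is nearly
constant.

\begin{proposition}\label{propreach}
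Let $r\leq\eta/2$ and $B(x_0,4r)\subset\Omega$. For every
$y\in B(x_0,r)\setminus K$ there is $z\in\partial B(x_0,r)\setminus K$ such that
\[
|u(z)-u(y)|\leq Cr^{1/2}.
\]
\end{proposition}

\begin{proof}
For $t>0$, let $A_t$ be the connected component containing $y$ of the open set
$\{z\in\Omega\setminus K:|u(z)-u(y)|<t\}$. Let $\delta>0$ be such that
$A_\delta$ does not meet $\partial B(x_0,r)$. It is enough to prove that
$\delta\leq Cr^{1/2}$, for then $A_t$ meets the circle when $t=2Cr^{1/2}$.

By connectedness, $A_t\subset B(x_0,r)$ for $0<t\leq\delta$. On this interval
the function $d(t)=\diam A_t$ is positive, nondecreasing and at most $2r$, and
Proposition~\ref{propisland} applies to $A_t$. For $0<s<t\leq\delta$, the
continuity of $u$ off $K$ gives
\[
\partial A_s\setminus K\subset\{z\in A_t:|u(z)-u(y)|=s\}.
\]
The level set on the right thus has length at least $\eta\,d(s)$. We integrate
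in $s$, and use the coarea formula, the Cauchy-Schwarz inequality and
\eqref{upper}:
\[
\eta\int_0^td(s)\,ds\leq\int_{A_t}|\nabla u|
\leq\int_{B(y,d(t))}|\nabla u|\leq C\,d(t)^{3/2}.
\]
The function $h(t)=\int_0^td(s)\,ds$ is positive and Lipschitz on $(0,\delta]$,
and we have just shown that $h^{2/3}\leq Ch'$ a.e. In other words
$(h^{1/3})'\geq1/C$, and integrating gives
\[
\delta^3\leq Ch(\delta)\leq Cr\delta.
\]
Hence $\delta\leq Cr^{1/2}$.
\end{proof}

\section{Proof of main result}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $x_0\in\Omega$. Since $u$ is bounded, $E(x_0)$ consists of the limits of
$u(y_k)$ along sequences $y_k\to x_0$ in $\Omega\setminus K$. Suppose that it
contains four distinct values $a_1,\dots,a_4$, and choose $\delta>0$ with
$|a_i-a_j|\geq5\delta$ for $i\neq j$.

Let $r>0$ be small. For each $i$ there is $y_i\in B(x_0,r)\setminus K$ with
$|u(y_i)-a_i|\leq\delta$. Proposition~\ref{propreach} provides
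$z_i\in\partial B(x_0,r)\setminus K$ with
$|u(z_i)-u(y_i)|\leq Cr^{1/2}\leq\delta$. Thus
\[
|u(z_i)-u(z_j)|\geq\delta\qquad\text{for } i\neq j.
\]
If $n(x_0,r)\leq3$, then two of the four points $z_i$ lie in the same component
of $\partial B(x_0,r)\setminus K$. Integrating $\partial_\tau u$ between them
gives $\delta^2\leq2\pi r\,T(x_0,r)$, so by \eqref{upper},
\[
G(x_0,r)\geq\frac{3\delta^2}{4\pi r}-C.
\]
If instead $n(x_0,r)\geq4$, then $G(x_0,r)\geq\kappa-Cr$ by
Proposition~\ref{propfour}.

It follows that $G(x_0,r)\geq\kappa/2$ for every sufficiently small $r$. For
small $b$, the integral $\int_a^bG(x_0,r)\,dr/r$ therefore tends to $+\infty$ as
$a\to0$, which contradicts Proposition~\ref{propint}. So $E(x_0)$ has at most
three elements.
\end{proof}

\end{document}
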